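\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\DL}{D_{\mathrm{L}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dep}{\operatorname{depth}}

\title{Tree approximation in higher rank and Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Gromov's tree approximation theorem, a vector that satisfies the tropical Pl\"ucker relations of rank two on $n$ elements up to a bounded error lies within $O(\log n)$ of a valuated matroid. We determine what happens in higher rank. For every fixed rank $d\geq 3$ the largest possible distance is $\exp(n^{d-2+o(1)})$, and if the rank may grow it is doubly exponential in $n$. The same is true for the Hausdorff distance between the Dressian and the logarithmic image of the space of multiaffine Lorentzian polynomials. We also show that an exponential distance already occurs for real linear subspaces of dimension three.
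\end{abstract}

\maketitle

\section{Introduction}

A valuated matroid, in the sense of Dress and Wenzel \cite{DW92}, is a solution of the tropical Pl\"ucker relations. Each of these relations asks that the two smallest of three numbers be equal. The real solutions of rank $d$ on $n$ elements form the \emph{Dressian} $\Dr(d,n)$, which parametrizes tropical linear spaces. In rank two the relations are, up to sign, the four-point condition for tree metrics \cite{SS04}.

Outside of non-archimedean geometry the relations tend to hold only approximately. This happens for hyperbolic metric spaces and for the logarithms of the minors of a real matrix. It also happens for the logarithms of the coefficients of a Lorentzian polynomial, see \cite{ALOVV21} for approximate exchange properties of this kind. Br\"and\'en and Huh \cite{BH20} proved that every valuated matroid exponentiates to a Lorentzian polynomial, and that valuated matroids are precisely the tropical limits of multiaffine Lorentzian polynomials. Baker, Huh, Kummer and Lorscheid \cite{BHKL25} showed that the projectivized space of Lorentzian polynomials with given support is a closed ball from whose boundary the rays in the Dressian have been removed. These results describe the two spaces at infinity. They leave open how far apart the spaces are.

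To make this a precise question, let $D(d,n)$ be the supremum of the distance to $\Dr(d,n)$, in the maximum norm, over all vectors that satisfy every three-term relation up to an error of $1$. Let $\DL(d,n)$ be the same supremum over all $v$ for which $\sum_B 2^{-v(B)}x^B$ is Lorentzian. In rank two the answer is Gromov's tree approximation theorem \cite[Section 6.1]{Gro87}, which gives $D(2,n)=O(\log n)$. In higher rank, Hoffman's error bound for linear inequalities \cite{Hof52} and Hadamard's inequality give $\log D(d,n)=O\big(\binom nd\big)$. We are not aware of a better upper bound, or of any result that excludes logarithmic growth in every fixed rank. We show that the truth is neither of the two:

\begin{theorem}\label{thm_main}
There is an absolute constant $C$ such that for all $3\leq d\leq n-2$
$$\DL(d,n)\leq 2D(d,n)\qquad\text{and}\qquad \log D(d,n)\leq C d^2\binom{n}{d-2}\log n.$$
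Conversely, for every $0<\gamma<1$ there is a $c>0$ such that for all $3\leq d\leq cn$
$$\log \DL(d,n)\geq \left(\frac{cn}{d}\right)^{d-2-\gamma}.$$
In particular, $D(d,n)$ and $\DL(d,n)$ are both $\exp(n^{d-2+o(1)})$ for fixed $d\geq3$, and their maxima over all $d$ are $2^{2^{\Theta(n)}}$.
\end{theorem}

We do not determine the factor $n^{o(1)}$. In rank three our proof places it between a constant and $O(\log n)$.

Section \ref{sec_prelim} fixes notation and splits a valuated matroid into a contraction and a \emph{lift}. The lifts of a fixed contraction form a tropically convex set, and both bounds make use of this. Section \ref{sec_round} contains the upper bound. As in the work of Frank and Tardos \cite{FT87} we round by simultaneous Diophantine approximation, but only the contraction has to be treated in this way. In Section \ref{sec_chain} we build a long chain of point configurations that repeatedly square a cross-ratio, in the tradition of von Staudt and Mn\"ev \cite{Mne88}. In Section \ref{sec_fold} we fold this chain onto a much smaller ground set and finish the proof of Theorem \ref{thm_main}. The dependencies created by folding are controlled by a predimension, a device taken from Hrushovski \cite{Hru93}. In rank three no folding is needed, and in Section \ref{sec_real} we realize the chain over $\R$:

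\begin{theorem}\label{thm_real}
For every $n\geq 36$ there is a real $3\times n$ matrix with nonzero maximal minors $p_B$ such that $(-\log|p_B|)_B$ has distance at least $2^{n/16-6}$ from $\Dr(3,n)$.
\end{theorem}

\section{Preliminaries}\label{sec_prelim}

\begin{convention}
Tropical addition is the minimum, logarithms are to base $2$, and distances are taken in the maximum norm. We always assume $3\leq d\leq n-2$. We abbreviate $S\cup\{a,b\}$ to $Sab$ and $T\setminus\{a,b\}$ to $T-ab$.
\end{convention}

\subsection{Valuated matroids}

\begin{defn}
A triple $(x_1,x_2,x_3)$ in $\R\cup\{\infty\}$ is \emph{exact} if its minimum occurs at least twice. It is \emph{tame} if the numbers $2^{-x_i}$ satisfy the three triangle inequalities. The \emph{defect} of a real triple is the difference between its two smallest entries.

The \emph{Pl\"ucker triples} of a function $v$ on $\binom{[n]}{d}$ are the triples
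$$\big(v(Sab)+v(Sce),\ v(Sac)+v(Sbe),\ v(Sae)+v(Sbc)\big),$$
where $|S|=d-2$ and $a,b,c,e\notin S$ are distinct. The \emph{Dressian} $\Dr(d,n)$ is the cone of real-valued functions whose Pl\"ucker triples are exact. We let $D(d,n)$ be the supremum of $\dist(v,\Dr(d,n))$ over all real-valued $v$ whose Pl\"ucker triples have defect at most $1$.
\end{defn}

\begin{remark}
The points of $\Dr(d,n)$ are the valuated matroids whose underlying matroid is uniform \cite[Section 5.2]{Mur00}. Exact triples are tame, and so are triples with entries in $[0,1]$.
\end{remark}

\subsection{Lorentzian polynomials}

By \cite[Theorem 2.25]{BH20}, for a real-valued $v$ the polynomial $\sum_B2^{-v(B)}x^B$ is Lorentzian if and only if the following holds: for every $(d-2)$-set $S$, the matrix $M_S$ with zero diagonal and off-diagonal entries $2^{-v(Sab)}$, $a,b\notin S$, has at most one positive eigenvalue. In this case we call $v$ \emph{Lorentzian}. Every point of the Dressian is Lorentzian \cite[Theorem 3.14]{BH20}, so $\DL(d,n)$ is the Hausdorff distance between the two sets. The next observation is standard.

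\begin{lemma}\label{lem_compare}
We have $\DL(d,n)\leq 2D(d,n)$.
\end{lemma}
\begin{proof}
Let $(x_1,x_2,x_3)$ be a Pl\"ucker triple of a Lorentzian $v$ and put $y_i=2^{-x_i}$. The corresponding $4\times4$ principal submatrix of $M_S$ has exactly one positive eigenvalue. Hence its determinant $\sum y_i^2-2\sum_{i<j}y_iy_j$ is nonpositive, which says that the $\sqrt{y_i}$ satisfy the triangle inequalities. So the defect is at most $2$.
\end{proof}

\subsection{Lifts and tropical convexity}

Fix an element $*\in[n]$ and put $E=[n]\setminus\{*\}$. We write a function $v$ on $\binom{[n]}d$ as a pair $(\nu,\mu)$, where $\nu$ is the restriction of $v$ to $\binom Ed$ and $\mu(A)=v(A*)$ for $A\in\binom{E}{d-1}$. The function $\mu$ will always be real-valued.

\begin{defn}
For a $(d+1)$-set $T\subseteq E$ and distinct $a,b,c\in T$, the \emph{incidence triple} of $(\nu,\mu)$ is
$$\big(\nu(T-a)+\mu(T-bc),\ \nu(T-b)+\mu(T-ac),\ \nu(T-c)+\mu(T-ab)\big).$$
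These are the Pl\"ucker triples in which $*$ is one of the four exchanged elements. A function $\nu:\binom Ed\to\R\cup\{\infty\}$ is an \emph{exact lift} or a \emph{tame lift} of $\mu$ if all incidence triples are exact or tame, respectively.

We call $\mu$ \emph{sparse} if $\mu\geq0$ and any two sets with $\mu>0$ share at most $d-3$ elements. These sets are then called \emph{special}.
\end{defn}

For exact lifts the following facts are known from the theory of valuated flag matroids, see \cite{Fre13,BEZ21,JLLO23}.

\begin{lemma}\label{lem_lift}\leavevmode
\begin{enumerate}
\item If $\nu$ is a real-valued exact lift of $\mu$, then $(\nu,\mu)\in\Dr(d,n)$.
\item The tame lifts of $\mu$ form a tropically convex set, i.e.\ they are closed under pointwise minima and under adding constants.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\lambda$ be a function on pairs such that all triples $(\lambda(ab),\lambda(ac),\lambda(bc))$ are exact. Then $-\lambda$ is an ultrametric up to an additive constant, so it satisfies the four-point condition. For a Pl\"ucker triple that does not involve $*$, apply this to $\lambda(ab)=\nu(Sab)-\mu(Sa)-\mu(Sb)$. For one with $S=R*$, put $T=Rabce$ and apply it to $\lambda(ab)=\mu(T-ab)-\nu(T-a)-\nu(T-b)$.

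(2) An inequality $y_1\leq y_2+y_3$ is preserved under positive scaling and under coordinatewise maxima.
\end{proof}

\begin{lemma}\label{lem_lorentz}
Let $\mu$ be sparse and let $\nu$ be a tame lift of $\mu$. For $\Lambda\in\R$ put $v_\Lambda=(\min(\nu,\Lambda),\mu)$. Then $v_\Lambda/n$ is Lorentzian.
\end{lemma}
\begin{proof}
An incidence triple involves at most one special set, so constant functions are exact lifts of $\mu$. By Lemma \ref{lem_lift}(2), $\nu'=\min(\nu,\Lambda)$ is a tame lift.

Let $*\notin S$. Tameness says that $\rho(a,b)=2^{\mu(Sa)+\mu(Sb)-\nu'(Sab)}$ is a metric on $E\setminus S$. Deza and Maehara \cite{DM90} proved that the $t$-th power of a metric on $k$ points is Euclidean whenever $0<t\leq0.72/k$. So $\rho^{1/n}$ is a matrix of squared Euclidean distances, and $\sum_{a,b}\rho(a,b)^{1/n}y_ay_b\leq0$ if $\sum_a y_a=0$. After rescaling the variables, the quadratic form of $M_S$ is
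$$2y_*\sum_ay_a+\sum_{a,b}\rho(a,b)^{1/n}y_ay_b.$$
It is nonpositive on a hyperplane, so it has at most one positive eigenvalue.

If $*\in S$, the off-diagonal entries of $M_S$ are $1$, except on a set of disjoint pairs, where they lie in $(0,1)$. Then $M_S$ is the all-ones matrix minus a positive definite matrix, and the conclusion is the same.
\end{proof}

\section{Rounding to a valuated matroid}\label{sec_round}

In this section $v=(\nu,\mu)$ is real-valued and all its Pl\"ucker triples have defect at most $1$. We put
$$N=\binom nd,\qquad P=2n\binom{n-1}{d-3}=2(d-2)\binom n{d-2}.$$

\begin{lemma}\label{lem_params}
There is a list of at most $P$ real numbers such that every value of $\mu$ is within $n$ of a sum of at most three of them.
\end{lemma}
\begin{proof}
For each $(d-3)$-set $R\subseteq E$ choose $o\in E\setminus R$. Give the edge $ab$ of the complete graph on $E\setminus Ro$ the weight $\lambda(ab)=\mu(Rab)-\mu(Rao)-\mu(Rbo)$. The Pl\"ucker triple of $S=R*$ and $a,b,c,o$ shows that
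$$\lambda(ab)\geq\min\{\lambda(ac),\lambda(bc)\}-1.$$
Choose a spanning tree of maximal weight and let $f$ be the lightest edge on the tree path from $a$ to $b$. Maximality gives $\lambda(ab)\leq\lambda(f)$, and induction along the path gives $\lambda(ab)\geq\lambda(f)-n$. So it suffices to list, for each $R$, the numbers $\mu(Rao)$ and the weights of the tree edges.
\end{proof}

\begin{prop}\label{prop_upper}
We have $D(d,n)\leq 4nN(24N)^{P}$.
\end{prop}
\begin{proof}
Write $L$ for the right hand side. Apply Dirichlet's approximation theorem to the numbers of Lemma \ref{lem_params}, divided by $L$. We obtain an integer $1\leq k\leq(24N)^P$ such that, with $\sigma=L/k$, each number on the list is within $\sigma/(24N)$ of $\sigma\Z$. Note that $4nN\leq\sigma\leq L$. Hence there is a function $\mu'$ with values in $\sigma\Z$ and
$$\|\mu'-\mu\|\leq\eta:=n+\frac{\sigma}{8N}.$$

We look for an exact lift $\nu'$ of $\mu'$. Label the entries of each incidence triple of $(\nu,\mu)$ so that $x_1\leq x_2\leq x_3$. For the corresponding entries of $(\nu',\mu')$ we demand
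$$x_1'\leq x_2',\qquad x_2'\leq x_1',\qquad x_2'\leq x_3'.$$
Each demand has the form $\nu'(B)-\nu'(B')\leq\ell$ with $\ell\in\sigma\Z$. Represent it by an arc of length $\ell$ from $B'$ to $B$. Since $x_2\leq x_1+1$, the \emph{reduced length} $\ell+\nu(B')-\nu(B)$ of every arc is at least $-(1+2\eta)$.

A simple path or cycle has at most $N$ arcs, so its reduced length is at least
$$-N(1+2\eta)=-N(1+2n)-\sigma/4>-\sigma.$$
The reduced length of a cycle equals its length, which lies in $\sigma\Z$. Hence there are no negative cycles. Let $y(B)\in(-\sigma,0]$ be the least reduced length of a possibly empty path ending in $B$. Then $\nu'=\nu+y$ meets all demands. By Lemma \ref{lem_lift}(1), $(\nu',\mu')$ is a point of the Dressian, and its distance from $v$ is at most $\sigma\leq L$.
\end{proof}

\section{Chains of configurations}\label{sec_chain}

\subsection{Three configurations}

We consider configurations of vectors of length $k\in\{3,4\}$ with integral entries in a valued field of residue characteristic $0$. Constants are \emph{generic} if they lie in a trivially valued subfield and are algebraically independent over all earlier choices. To each configuration we add a generic vector $*$.

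The \emph{depth} of a $k$-set is the valuation of its determinant. The depth of a $(k-1)$-set $A$ not containing $*$ is the depth of $A*$. It equals the least valuation of a maximal minor of $A$. In particular it is positive exactly if the residues of $A$ are dependent, and
\begin{equation}\label{eq_mono}
\dep(Ax)\geq\dep(A)\quad\text{for every point }x\notin A.
\end{equation}
A proper subset $H$ of the points is \emph{clean} if some integral linear form vanishes on $H$ and takes unit values on all other points. For $A\subseteq H$ the form $\det(A,\cdot)$ is a multiple of this one, so equality holds in \eqref{eq_mono} for $x\notin H$.

In the first two configurations the field is a field of Laurent series in $\tau$, and $\alpha=\tau^s$, $\beta=\tau^t$ for integers $s\geq1$, $t\geq0$. We put
$$\pi_1=(1,0),\quad\pi_2=(1,\alpha),\quad\pi_3=(\beta,1),\quad\pi_4=(0,1).$$

\begin{defn}
The \emph{squaring configuration} of type $(s,t)$ has $12$ points. Its \emph{input} consists of the collinear points $h_i=(\pi_i,0)$. The next four points are
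$$a=(0,0,1),\quad c=(1,0,1),\quad x=(-\alpha\beta,-\alpha,1-\alpha\beta),\quad y=(1,\alpha,1-\alpha\beta).$$
The triples $h_1ac$, $ah_3x$, $ah_2y$, $ch_2x$ and $ch_3y$ are collinear. The \emph{output} $h_1',\dots,h_4'$ is obtained by projecting $a,x,y,c$ from $h_4$ to a generic line. That is, we replace their second coordinate by a fixed generic linear combination of the other two.

The pairs $h_1h_2$, $ax$ and $cy$ have depth $s$, the pair $h_3h_4$ has depth $t$, and $h_1'h_2'$ and $h_3'h_4'$ have depth $s+t$. All other pairs have distinct residues in the projective plane, hence depth $0$. The output is clean.
\end{defn}

\begin{defn}
The \emph{transfer configuration} of type $(s,t)$ consists of
$$e=(0,0,1,0),\quad e'=(0,0,0,1),\quad h_i=(\pi_i,\kappa_i,0),\quad h_i'=(\pi_i,0,\kappa_i')$$
for $i=1,\dots,4$, with generic $\kappa_i,\kappa_i'$. The sets $ee'h_ih_i'$ are dependent, and the sets $eh_1h_2h_3h_4$ and $e'h_1'h_2'h_3'h_4'$ are clean.

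The triples $eh_1h_2$ and $e'h_1'h_2'$ have depth $s$, and $eh_3h_4$ and $e'h_3'h_4'$ have depth $t$. All other triples have depth $0$. Indeed, any two points have independent residues, and so do any three of the $h_i$ or of the $h_i'$, by genericity. A triple that is not contained in one of the two clean sets has exactly two points in one of them, so its residues are independent as well.
\end{defn}

\begin{defn}
The \emph{root configuration} has $19$ points and is defined over a field of rational functions in $z$. Put $g_0=(0,1,0)$, $g_1=(1,1,0)$ and $g_\infty=(1,0,0)$. For $i=0,1$ choose generic $\kappa_i,\lambda_i$ and put
\begin{align*}
a_i&=(\kappa_iz,\kappa_i,1),& b_i&=(\lambda_i(z-i)+i\kappa_i,\ \kappa_i,\ 1),\\
c_i&=(\lambda_iz,\lambda_i,1),& x_i&=(\kappa_i(z-i)+i\lambda_i,\ \lambda_i,\ 1).
\end{align*}
The sets $g_0g_1g_\infty$, $a_0c_0a_1c_1$, $a_ib_ig_\infty$, $c_ib_ig_i$, $a_ix_ig_i$ and $c_ix_ig_\infty$ are collinear. The lines from $b_i$ to $c_i,x_i,g_{1-i},a_i$ pass through
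\begin{equation}\label{eq_dir}
(i,1,0),\quad(2i-z,1,0),\quad(1-i,1,0),\quad(1,0,0),
\end{equation}
respectively. The \emph{$i$-th output} $h_1^i,\dots,h_4^i$ is the intersection of these four lines with a generic line, chosen separately for each $i$. We represent its points by polynomial vectors that vanish neither at $z=0$ nor at $z=1$.

Consider the valuation given by the order of vanishing at $z=i$. The coordinates and \eqref{eq_dir} show that $a_ib_i$, $c_ix_i$ and $h_1^ih_2^i$ have depth $1$ and that all other pairs have depth $0$. Both outputs are clean for both valuations.
\end{defn}

\subsection{Blocks}

To \emph{inflate} a configuration to rank $d$, we add a set $R$ of $d-k$ zero vectors and then append $d-k$ generic coordinates to every vector, including $*$. By Laplace expansion, the determinant of a $d$-set $B$ now has valuation
\begin{equation}\label{eq_inflate}
\min\{\dep(Y):\ Y\subseteq B\setminus R,\ |Y|=k\}.
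\end{equation}
The points of the configuration other than $*$, together with $R$, form a \emph{block} $X$. We write the function \eqref{eq_inflate} as $(\nu_X,\mu_X)$. For the root configuration, $(\nu_X,\mu_X)$ denotes the \emph{sum} of the functions obtained from the two valuations.

\begin{defn}
Let $m\geq1$. The \emph{chain} of length $m$ is the following system of blocks on an abstract set $\widehat E$. Take \emph{letters} $s_j$ and put $S_j=\{s_{j+1},\dots,s_{j+d-3}\}$ for $|j|\leq m$. The block $X_j$ is a planar configuration inflated by $S_j$. For $j=0$ this is the root configuration. For $|j|=1$ it is the squaring configuration of type $(1,0)$, and for $|j|\geq2$ the one of type $(2^{|j|-2},2^{|j|-2})$.

We connect the two outputs of $X_0$ to the inputs of $X_1$ and $X_{-1}$, and the output of $X_{\pm j}$ to the input of $X_{\pm(j+1)}$. If $d=3$, connecting two quadruples means identifying them. If $d\geq4$, we connect a quadruple of $X_j$ to one of $X_{j+1}$ by a transfer block of matching type, inflated by $S_j\cap S_{j+1}$. Its points $h_i$ and $h_i'$ are the two quadruples, and $e$ and $e'$ are the remaining letters of $S_j$ and $S_{j+1}$. No other points are identified. The blocks are arranged in a path, so we can speak of \emph{consecutive} blocks. The outputs of $X_m$ and $X_{-m}$ are called \emph{terminal}.

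Finally, we multiply all functions $(\nu_X,\mu_X)$ by a constant $\varepsilon>0$, so small that the finite values on the root block become at most $1/2$. By \eqref{eq_inflate}, $\varepsilon$ can be chosen independently of $d$ and $m$. A set $A$ with $\mu_X(A)>0$ is called a special set of $X$.
\end{defn}

\begin{lemma}\label{lem_blocks}\leavevmode
\begin{enumerate}
\item Every special set is the union of some $S_j$ and a pair. These pairs contain no letters and are pairwise disjoint. If the pair meets a block $X$, then the set is a special set of $X$.
\item Consecutive blocks meet in the union $H$ of some $S_j$ and an input or output. Any other two blocks share at most $d-3$ elements.
\item The function $\nu_X\geq0$ is a tame lift of $\mu_X$, and $\nu_X(Ax)\geq\mu_X(A)$.
\item Let $X,X'$ be consecutive with intersection $H$. Then $\mu_X=\mu_{X'}$ and $\nu_X=\nu_{X'}=\infty$ on subsets of $H$. At least one of the two blocks, say $X$, satisfies $\nu_X(Ax)=\mu_X(A)$ for all $A\in\binom H{d-1}$ and $x\in X\setminus H$.
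\end{enumerate}
\end{lemma}
\begin{proof}
Consider one valuation at a time and ignore the factor $\varepsilon$. By \eqref{eq_mono} and \eqref{eq_inflate}, $\mu_X(A)$ is the least depth of a $(k-1)$-subset of $A\setminus R$. Any $k$ points contain a $(k-1)$-set of depth $0$, so $\mu_X(A)=0$ unless $R\subseteq A$. Now (1), (2) and the equality $\mu_X=\mu_{X'}$ can be read off from the definitions. The inequality in (3) and the rest of (4) follow from \eqref{eq_inflate}, \eqref{eq_mono} and cleanness. All of these statements are preserved when the two functions on the root block are added.

The valuations of the maximal minors of a matrix have exact Pl\"ucker triples. So tameness has to be checked only on the root block. There an incidence triple is a sum of two exact triples that are infinite in the same places. If it has an infinite entry, it is therefore exact. Otherwise its entries lie in $[0,1]$.
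\end{proof}

\subsection{Cross-ratios}

For a function $w$ on $d$-sets and a $(d-2)$-set $F$, called the \emph{center}, we write
$$\chi_w(F;p_1,p_2,p_3,p_4)=w(Fp_1p_2)+w(Fp_3p_4)-w(Fp_1p_3)-w(Fp_2p_4).$$
For an input or output $h=(h_1,\dots,h_4)$ of $X_j$ we put $\chi_w(h)=\chi_w(S_j*;h_1,\dots,h_4)$. The next proof is a computation in the Tutte group of Dress and Wenzel \cite{DW89}, which we carry out by hand.

\begin{prop}\label{prop_force}
Map $\widehat E$ to $E$, injectively on every block, and identify each block with its image. Let $u:\binom{[n]}d\to\R\cup\{\infty\}$ and $\theta>0$ satisfy the following:
\begin{itemize}
\item For every block $X$, a $d$-subset of $X\cup\{*\}$ has value $\infty$ if and only if it is linearly dependent in the inflated configuration.
\item We have $\chi_u(h)\geq\theta$ for both terminal outputs $h$.
\end{itemize}
If real-valued functions $v_\Lambda$ converge pointwise to $u$ as $\Lambda\to\infty$, then
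$$\liminf_{\Lambda\to\infty}\ \dist(v_\Lambda,\Dr(d,n))\geq\theta/4.$$
\end{prop}
\begin{proof}
Otherwise there are $\theta'<\theta/4$ and, for arbitrarily large $\Lambda$, points $w\in\Dr(d,n)$ with $\|w-v_\Lambda\|\leq\theta'$. Fix such a $w$ with $\Lambda$ large and write $\chi=\chi_w$. Then $\chi$ is positive on both terminal outputs.

Suppose that, inside some $X\cup\{*\}$, the set $Fpp'$ is dependent while $Fpq$, $Fpq'$, $Fp'q$ and $Fp'q'$ are independent. Since $\Lambda$ is large, $w(Fpp')+w(Fqq')$ is the strictly largest entry of its Pl\"ucker triple. Hence
\begin{equation}\label{eq_rule}
w(Fpq)-w(Fpq')=w(Fp'q)-w(Fp'q').
\end{equation}
This has two consequences. First, if the $Fp_i$ span four distinct hyperplanes, then $\chi(F;p_1,\dots,p_4)$ depends only on these hyperplanes and not on the points $p_i$. Second, in the definition of $\chi(h)$ we may replace $*$ by any point $p$ outside the hyperplane spanned by $S_j$ and $h$, in any block containing $S_j$ and $h$. For this, apply \eqref{eq_rule} with $F=S_jh_1$ and $F=S_jh_4$ to the pairs $h_2,h_3$ and $p,*$.

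In a transfer block, the center $F=S_j\cup S_{j+1}$ now shows that $\chi$ takes the same value on the two quadruples. In the planar blocks we omit $S_j$ from the notation. By cancelling terms, any five points satisfy
\begin{equation}\label{eq_ceva}
\chi(b;a,x,y,c)=\chi(a;c,y,x,b)+\chi(c;a,x,y,b).
\end{equation}
In a squaring block take $b=h_4$. The left hand side is $\chi(h')$. The lines from $a$ to $c,y,x,h_4$ pass through $h_1,\dots,h_4$, and so do the lines from $c$ to $a,x,y,h_4$. Thus $\chi(h')=2\chi(h)$. It follows that $\chi$ is positive on both outputs $h^0,h^1$ of the root block.

In the root block, choose two distinct points $a,c$ among $a_0,c_0,a_1,c_1$ and consider the Pl\"ucker triple
$$\xi_0=w(acg_0)+w(ag_1g_\infty),\quad \xi_1=w(acg_1)+w(ag_0g_\infty),\quad\xi_\infty=w(acg_\infty)+w(ag_0g_1).$$
By \eqref{eq_rule} for the lines $a_0c_0a_1c_1$ and $g_0g_1g_\infty$, the differences of these three numbers do not depend on the ordered pair $(a,c)$. Using \eqref{eq_ceva} with $a$ and $c$ interchanged, we get for $i=0,1$
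\begin{align*}
\chi(h^i)=\chi(b_i;c_i,x_i,g_{1-i},a_i)
&=\chi(c_i;a_i,g_{1-i},g_\infty,g_i)+\chi(a_i;c_i,g_i,g_{1-i},g_\infty)\\
&=(\xi_{1-i}-\xi_\infty)+(\xi_i-\xi_{1-i})=\xi_i-\xi_\infty.
\end{align*}
So $\xi_\infty$ is the unique minimum of a Pl\"ucker triple of $w$, a contradiction.
\end{proof}

\section{Folding a chain}\label{sec_fold}

The chain has on the order of $m$ elements, whereas we want $m$ to be almost $n^{d-2}$. We therefore have to use each element of $E$ many times.

\begin{prop}\label{prop_extend}
Let $r\geq2$ be an integer and $\gamma=1/r$. There is a $c_r>0$ with the following property. Assume that either $d=3$ and $16m+20\leq n$, or $d\geq4$ and
$$2m+d\leq(c_rn/d)^{d-2-\gamma}.$$
Then there are a map $\varphi:\widehat E\to E$ that is injective on every block, a sparse function $\mu$ and a tame lift $\nu$ of $\mu$, such that $(\nu,\mu)$ restricts to $(\nu_X,\mu_X)$ on the image of every block $X$.
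\end{prop}

Before proving this, we explain how it completes the argument.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The upper bounds are Lemma \ref{lem_compare} and Proposition \ref{prop_upper}. For the lower bound we may assume $\gamma=1/r$. Apply Proposition \ref{prop_extend} with $m$ as large as possible and put $u=(\nu,\mu)$. Then $\chi_u=2^m\varepsilon$ on both terminal outputs. The functions $v_\Lambda$ of Lemma \ref{lem_lorentz} converge to $u$, and $v_\Lambda/n$ is Lorentzian. Proposition \ref{prop_force} gives
$$\DL(d,n)\geq\frac{2^m\varepsilon}{4n}.$$
For $d=3$ we get $\log\DL(3,n)\geq n/16-O(\log n)$. For $d\geq4$ we have $d-2-\gamma\geq d/3$. So once $n/d$ is large in terms of $r$, the terms $d$ and $\log(4n/\varepsilon)$ are negligible compared to $(c_rn/d)^{d-2-\gamma}$, and the claimed bound holds with a suitable $c$. The doubly exponential lower bound is the case $\gamma=1/2$, $d=\lfloor cn/2\rfloor$.
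\end{proof}

The proof of Proposition \ref{prop_extend} has two parts. We first choose $\varphi$ at random, so that distant parts of the chain overlap very little. Even so, special sets from different blocks can share $d-3$ elements, and this forces $\nu$ to be positive on further sets. We then show that these sets can be described explicitly and that they do not interfere with the blocks.

\subsection{Choosing the map}

Let $d\geq4$. We assign the \emph{time} $j$ to the letter $s_j$ and to the points of $X_j\setminus S_j$. There are at most $M=2m+d$ times and at most $20$ elements per time. Every block lies in an interval of at most $d$ times. Put $W=(2r+1)d$. A \emph{window} is the set of elements in an interval of at most $W$ times.

\begin{lemma}\label{lem_fold}
If $c_r$ is small enough and $M\leq(c_rn/d)^{d-2-\gamma}$, then there is a map $\varphi:\widehat E\to E$ that is injective on every window and satisfies
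\begin{equation}\label{eq_loss}
|U|-|\varphi(U)|<(d-2-\gamma)(g-1)
\end{equation}
whenever $2\leq g\leq2r+1$ and $U$ lies in a union of $g$ pairwise disjoint windows.
\end{lemma}
\begin{proof}
Choose $20W$ disjoint subsets of $E$ of size $q=\lfloor(n-1)/(20W)\rfloor$. Assign one of them to each element of $\widehat E$, according to its time modulo $W$ and its position among the elements of that time. Choose the images under $\varphi$ independently and uniformly from the assigned subsets. Then $\varphi$ is injective on windows.

The left hand side of \eqref{eq_loss} is monotone in $U$, so let $U$ be a union of $g$ disjoint windows. Reveal the images of its elements one at a time. Each repeats an earlier image with conditional probability at most $g/q$. With $\kappa=\lceil(d-2-\gamma)(g-1)\rceil\geq d/3$, the probability that \eqref{eq_loss} fails is at most
$$\binom{20gW}{\kappa}\Big(\frac gq\Big)^{\kappa}\leq\Big(\frac{C_r}{q}\Big)^{\kappa}\leq p^{g-1},\qquad\text{where } p=\Big(\frac{C_r}q\Big)^{d-2-\gamma}.$$
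Here $C_r=180(2r+1)^3$, and $q\geq C_r$ holds because $n/d\geq 1/c_r$.

Such an event is independent of all those whose windows avoid its own. There are at most $MW$ windows, and at most $2W^2$ of them meet a given one. So the remaining events, including the event itself, have total probability at most
$$2(2r+1)W^2\sum_{g\geq2}(MWp)^{g-1}.$$
This is at most $1/4$ if $16(2r+1)W^3Mp\leq1$, which holds for small $c_r$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16}, with weights equal to twice the probabilities, now yields $\varphi$.
\end{proof}

For $d=3$ the chain has $16m+19$ elements and we let $\varphi$ be any injection. From now on, blocks and special sets in $E$ are the images of those in $\widehat E$.

\begin{defn}
For $Y\subseteq E$ let $e(Y)$ be the number of special sets contained in $Y$, and put $\delta(Y)=|Y|-e(Y)$. We call $Y$ \emph{tight} if $\delta(Y)=d-1$ and $1\leq e(Y)\leq r$.
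\end{defn}

\begin{lemma}\label{lem_sparse}\leavevmode
\begin{enumerate}
\item Consecutive blocks meet in the image of their intersection in $\widehat E$. Other pairs of blocks share at most $d-3$ elements. So do two distinct special sets, and so do a block and a special set that is not one of its own.
\item If $d\leq|Y|\leq d-1+2r$, then $\delta(Y)\geq d-1$. In case of equality $Y$ is tight.
\item If a tight set $Y$ contains a nonspecial $(d-1)$-subset $A$ of a block $X$, then $Y\subseteq X$.
\item If two tight sets $Y,Y'$ share a nonspecial $(d-1)$-set, then $Y\cup Y'$ is tight, and each special set in $Y\cup Y'$ lies in $Y$ or in $Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given at most $2r+1$ blocks or special sets in $\widehat E$, merge their time intervals whenever they overlap. This divides them into $g$ groups that lie in disjoint windows. If $g=1$, then $\varphi$ is injective on their union. Otherwise \eqref{eq_loss} applies. For $d=3$ we simply regard all sets as one group.

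(1) For $g=1$ use Lemma \ref{lem_blocks}(1) and (2). For $g=2$ use \eqref{eq_loss}.

(2) Consider $k$ special sets, where $2\leq k\leq2r+1$. By Lemma \ref{lem_blocks}(1) they cover at least $g(d-3)+2k$ elements of $\widehat E$. So the number of elements they cover in $E$ is at least $d-3+2k$ if $g=1$, and greater than
$$k+d-2+(k-g)+\gamma(g-1)\ \geq\ k+d-2+\gamma(k-1)$$
if $g\geq2$. In both cases it is at least $k+d-1$, and at least $k+d$ if $k>r$. If $\delta(Y)\leq d-2$, then $Y$ contains $k=|Y|-d+2$ special sets, which contradicts the first bound. If $\delta(Y)=d-1$, the second bound gives $e(Y)\leq r$.

(3) Suppose that $k'$ of the special sets in $Y$ belong to $X$ and that $k''$ do not. Then $|Y|=d-1+k'+k''$. Divide $X$ and these special sets into groups. Let $U\subseteq\widehat E$ be the union of the special sets and of the copy of $A$ in $X$, so that $\varphi(U)\subseteq Y$.

The set $A$ and the first $k'$ special sets cover at least $d-1+k'$ elements. For $k'=1$ this holds because $A$ is not special, and for $k'\geq2$ because $d-3+2k'\geq d-1+k'$. Each of the other special sets contributes its pair, and each group not containing $X$ contributes at least $d-3$ letters. Hence
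$$|U|\geq d-1+k'+2k''+(g-1)(d-3).$$
If $g\geq2$, then \eqref{eq_loss} and $k''\geq g-1$ give $|\varphi(U)|>|Y|$, which is impossible. So $g=1$, and then $k''=0$ and $Y=\varphi(U)\subseteq X$.

(4) We have $\delta(Y\cap Y')\geq d-1$, by assumption if $|Y\cap Y'|=d-1$ and by (2) otherwise. If $k$ special sets lie in $Y\cup Y'$ but in neither $Y$ nor $Y'$, then
$$\delta(Y\cup Y')=\delta(Y)+\delta(Y')-\delta(Y\cap Y')-k\leq d-1-k.$$
Since $|Y\cup Y'|\leq d-1+2r$, the claim follows from (2).
\end{proof}

\subsection{Gluing the lifts}

\begin{proof}[Proof of Proposition \ref{prop_extend}]
Let $\mu=\mu_X$ on the special sets of each block $X$, and let $\mu=0$ on all other $(d-1)$-sets. By Lemma \ref{lem_sparse}(1), $\mu$ is sparse and restricts to $\mu_X$ on $X$. For a $d$-set $B$ contained in a block $X$ put $\nu(B)=\nu_X(B)$. Both definitions are consistent by Lemma \ref{lem_blocks}(4). If $B$ lies in no block, put
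$$\nu(B)=\max_{Y\supseteq B\text{ tight}}\ \ \min_{C\subseteq Y\text{ special}}\mu(C),$$
where the empty maximum is $0$.

Let $A$ be a $(d-1)$-subset of some block. We claim:
\begin{enumerate}
\item[(a)] If $Ax$ lies in no block, then $\nu(Ax)=\mu(A)$.
\item[(b)] If $Aab$ lies in no block, then $\nu(Aa)=\mu(A)$ or $\nu(Ab)=\mu(A)$.
\end{enumerate}
For nonspecial $A$, claim (a) is Lemma \ref{lem_sparse}(3). For special $A$, the set $Ax$ is tight, which gives $\nu(Ax)\geq\mu(A)$. The reverse inequality holds because $A$ takes part in every minimum. For (b) we may assume, by (a), that $Aa\subseteq X$ and $Ab\subseteq X'$ for blocks $X,X'$. Then $a\notin X'$ and $b\notin X$. The two blocks share $A$, so they are consecutive and Lemma \ref{lem_blocks}(4) applies.

Now consider the incidence triple of $T$ and $a,b,c$. If $T$ lies in a block, the triple is tame by Lemma \ref{lem_blocks}(3). Assume that $T$ lies in no block. We show that the triple is exact. At most one of $T-ab$, $T-ac$ and $T-bc$ is special.

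Suppose first that none of them is. By symmetry it is enough to show that $\nu(T-a),\nu(T-b)\geq\theta>0$ implies $\nu(T-c)\geq\theta$. By (b), the set $T-ab$ lies in no block, so neither do $T-a$ and $T-b$. They are therefore contained in tight sets $Y,Y'$ whose special sets all satisfy $\mu\geq\theta$. By Lemma \ref{lem_sparse}(4), $Y\cup Y'\supseteq T$ is a tight set with the same property. If $T-c$ were contained in a block, then Lemma \ref{lem_sparse}(3), applied to $T-ac$, would put all of $T$ in that block. So $T-c$ lies in no block, and $\nu(T-c)\geq\theta$.

Suppose now that $C=T-ab$ is special and put $t=\mu(C)$. The triple is
$$\big(\nu(Cb),\ \nu(Ca),\ \nu(T-c)+t\big).$$
By (a) and Lemma \ref{lem_blocks}(3) its entries are at least $t$. By (b) we may assume $\nu(Cb)=t$. If also $\nu(Ca)=t$, we are done. Otherwise $Ca$ lies in a block, by (a), and hence so does the nonspecial set $T-bc$. A block containing $T-c$ would contain $d-2$ elements of $C$, hence all of $C$ by Lemma \ref{lem_sparse}(1), and hence $T$. So $T-c$ lies in no block, and (a) gives $\nu(T-c)=\mu(T-bc)=0$. Thus the third entry equals $t$.
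\end{proof}

\section{Real linear subspaces}\label{sec_real}

The root block imitates a number $z$ for which both $z$ and $1-z$ have absolute value less than $1$. No non-archimedean field contains such a number, but $\R$ does.

\begin{proof}[Proof of Theorem \ref{thm_real}]
Let $d=3$ and $m=\lfloor(n-20)/16\rfloor$. Choose a transcendental $z\in(1/3,2/3)$ and realize the root configuration over $\R$ with algebraically independent constants. Let $u=-\log|\det|$. By \eqref{eq_dir}, the two outputs have $\chi_u=-\log z$ and $\chi_u=-\log(1-z)$.

Any four distinct collinear points are projectively equivalent to the input of a squaring configuration with real $\alpha,\beta$, where $\alpha\beta$ is their cross-ratio. The coordinates show that $\chi_u=-\log|\alpha\beta|$ on the input, and that the output has cross-ratio $(\alpha\beta)^2$. So we can attach $m$ squaring configurations in succession to each output of the root. Up to a projective transformation and the choice of the generic line, each of them depends only on $\alpha\beta$. This number is transcendental, so the dependent sets of each block are the same as in Section \ref{sec_chain}. Adding generic columns, one of which is $*$, we obtain a real $3\times n$ matrix with $\chi_u\geq2^m\log(3/2)$ on both terminal outputs.

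Approximate this matrix by matrices all of whose maximal minors are nonzero. By Proposition \ref{prop_force} and since $\log(3/2)>1/2$, a close enough approximation has distance at least $2^{m-3}\geq2^{n/16-6}$ from the Dressian.
\end{proof}

\end{document}
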